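\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{Descent and Holonomy for Orientifold Bundle Gerbes:\\ Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gaw\k{e}dzki, Suszek and Waldorf showed that twisted-equivariant bundle gerbes with connection descend along free quotients. We give a short proof that uses nothing beyond descent of line bundles. Once redundant data are removed, the gerbes and their equivalences are described by the same line bundles over the same manifolds before and after taking the quotient. We also reprove their second theorem, that the holonomy of an unoriented surface with boundary is well defined, by means of a formula that contains no fundamental domain.
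\end{abstract}

\section{Introduction}

The Wess-Zumino term of a two-dimensional sigma model is the holonomy of a bundle gerbe with connection over the target manifold $M$ \cite{Mu,GR}. In an orientifold model, a finite group $\Gamma$ acts on $M$, and a homomorphism $\epsilon:\Gamma\to\{\pm1\}$ records which elements reverse the orientation of the string. The gerbe must then carry a $(\Gamma,\epsilon)$-equivariant structure. This notion was introduced by Gaw\k{e}dzki, Suszek and Waldorf \cite{GSW} as a common generalization of equivariant structures and of the Jandl structures of \cite{SSW}. Their descent theorem \cite[Theorem 3.1]{GSW} says that if $\Gamma_0=\ker\epsilon$ acts freely, such gerbes correspond, up to equivalence, to Jandl gerbes over $M/\Gamma_0$, or to ordinary gerbes when $\epsilon$ is trivial.

Two routes to results of this kind are available. In \cite{GSW}, one constructs in turn a quotient gerbe, its Jandl structure, quotient 1-morphisms and their equivariant structures, working over fibre products with up to six factors. Further constructions give surjectivity and injectivity, and each construction has its own axioms to be verified. The second route is through higher descent theory. Nikolaus and Schweigert \cite{NS} proved that gerbes and Jandl gerbes form 2-stacks, and that 2-stacks are invariant under Morita equivalence of Lie groupoids. Building on this, L\"uders, Otto and Waldorf \cite{LOW} proved Morita invariance over graded Lie groupoids, and identified the gerbes of \cite{GSW}, without connections, as a special case of their theory.

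The proof given here needs neither the quotient morphisms nor the 2-stack property. In Section \ref{sec:ext}, we show that a twisted-equivariant gerbe amounts to a 2-form and a single line bundle with an associative product, and that two such objects are equivalent exactly when there is a bimodule between them. In Section \ref{sec:descent}, we observe that the manifolds carrying these line bundles do not change when $M$ is replaced by $M/\Gamma_0$. The descent map is therefore well defined and injective, and one pullback shows that it is surjective.

The ingredients have a history. The description of gerbes by central extensions of groupoids and Morita bimodules is found in \cite{BX,TXL}. Extensions twisted by complex conjugation appear in \cite{FM}, and are related to Jandl gerbes in \cite{LOW}. The descent map on objects is that of \cite{GR,GSW}. The algebra behind Proposition \ref{prop:main} is the passage between monad morphisms and bimodules, familiar from the formal theory of monads \cite{Str}. Our contribution is the direct comparison of the two equivalence relations, with connections, and the observation that the descent theorem requires nothing more.

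Section \ref{sec:hol} treats the only other result stated as a theorem in \cite{GSW}, namely Theorem 6.4 on the holonomy of unoriented surfaces with boundary. There, independence of the fundamental domain and of the lift of the boundary is proved with local data on a triangulation. We obtain both from one application of Stokes' theorem. Sections \ref{sec:descent} and \ref{sec:hol} are independent of each other, and from \cite{GSW} we take only definitions.

\section{Twisted-Equivariant Bundle Gerbes as Extensions}
\label{sec:ext}

In Sections \ref{sec:bim} and \ref{sec:equiv}, we recall the definitions and rewrite them as associativity laws. The comparison on which the descent theorem rests is made in Section \ref{sec:links}.

\subsection{Bundle Gerbes and Bimodules}
\label{sec:bim}

The following conventions are in force throughout.
\begin{itemize}
\item Vector bundles carry a hermitian metric and a unitary connection, and isomorphisms preserve both. We use ordinary descent: for a surjective submersion $Z\to X$, pullback is an equivalence from the category of bundles over $X$ to that of bundles over $Z$ with a descent datum over $Z\times_XZ$.
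\item We put $V^{1}=V$ and $V^{-1}=V^*$, and identify $V^*$ with the complex conjugate of $V$. Thus $V^*$ has the same elements as $V$, and the inverse dual of an isomorphism is the same map as the isomorphism itself.
\item A \emph{product} is an isomorphism from a tensor product of two bundles to a third, written as juxtaposition. Elements of line bundles are taken to be unit vectors. Hence, over given base points, any two of $a$, $b$ and $ab$ determine the third.
\end{itemize}

A \emph{bundle gerbe} $\G=(Y,C,L)$ over $M$ \cite{Mu} consists of a surjective submersion $\pi:Y\to M$, a 2-form $C$ on $Y$, and a line bundle $L$ over $Y\times_MY$ of curvature $\pr_2^*C-\pr_1^*C$ with an associative product $L(y_1,y_2)\otimes L(y_2,y_3)\to L(y_1,y_3)$.

Along the diagonal, the product trivializes $L$: each $L(y,y)$ contains a unique idempotent $1_y$, and $y\mapsto1_y$ is a parallel section. In any associative action of $L$, the \emph{unit} $1_y$ acts by an invertible idempotent map, hence as the identity.

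A \emph{1-isomorphism} $\G\to\tilde\G$ \cite{W} consists of a surjective submersion $Z\to Y\times_M\tilde Y$, a line bundle $B$ over $Z$ of curvature $\pr_2^*\tilde C-\pr_1^*C$, and an isomorphism
\[
\beta:L(y_1,y_2)\otimes B(z_2)\to B(z_1)\otimes\tilde L(\tilde y_1,\tilde y_2)
\]
over $Z\times_MZ$, where $z_i$ lies over $(y_i,\tilde y_i)$. It has to be \emph{multiplicative}:
\begin{equation}\label{eq:mult}
\beta(a\otimes b')=b\otimes c\ \text{ and }\ \beta(a'\otimes b'')=b'\otimes c'
\quad\text{imply}\quad \beta(aa'\otimes b'')=b\otimes cc'.
\end{equation}
A \emph{2-isomorphism} is an isomorphism of the line bundles, given over a common refinement, that commutes with the maps $\beta$. The composite of two 1-isomorphisms has the line bundle $B\otimes B'$ over $Z\times_{\tilde Y}Z'$ and the isomorphism $(\id\otimes\beta')\circ(\beta\otimes\id)$. Horizontal composition $\circ$ of 2-isomorphisms is the tensor product, and vertical composition is denoted by $\bullet$.

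If $z_1$ and $z_2$ have the same image in $Y\times_M\tilde Y$, inserting units into $\beta$ identifies $B(z_2)$ with $B(z_1)$. By \eqref{eq:mult}, this is a descent datum respected by $\beta$, and 2-isomorphisms respect it too. So the category of 1-isomorphisms $\G\to\tilde\G$ is equivalent to its subcategory of \emph{descended} ones, in which $Z=Y\times_M\tilde Y$ and no refinements occur. This is \cite[Theorem 1]{W}.

By a \emph{bimodule} we mean a line bundle over $Y\times_M\tilde Y$ of curvature $\pr_2^*\tilde C-\pr_1^*C$ with commuting associative actions of $L$ on the left and $\tilde L$ on the right. The next lemma is standard; we include its proof.

\begin{lemma}\label{lem:bim}
Descended 1-isomorphisms are the same as bimodules, by the rule
\begin{equation}\label{eq:rule}
\beta(a\otimes b')=b\otimes c\quad\Longleftrightarrow\quad ab'=bc.
\end{equation}
The 2-isomorphisms are the bimodule isomorphisms. A composite descends to the bimodule $B\otimes_{\tilde L}B'$ obtained from $B\otimes B'$ by identifying $bc\otimes b'$ with $b\otimes cb'$.
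\end{lemma}

\begin{proof}
For a bimodule, \eqref{eq:rule} defines an isomorphism $\beta$. It is multiplicative because
\begin{equation}\label{eq:oneline}
aa'b''=ab'c'=bcc'.
\end{equation}
Conversely, given $\beta$, define actions by $\beta(a\otimes b)=ab\otimes1$ and $\beta(1\otimes bc)=b\otimes c$. Applying \eqref{eq:mult} to two relations of the same kind shows that both actions are associative. Applying it to one relation of each kind, in the two possible orders, gives
\[
\beta(a\otimes b')=b\otimes c\ \text{ whenever }ab'=bc,
\qquad\text{and}\qquad \beta(a\otimes bc)=ab\otimes c.
\]
The first statement implies \eqref{eq:rule}, since either side of \eqref{eq:rule} has exactly one solution $b$. The second then reads $a(bc)=(ab)c$. By \eqref{eq:rule}, a map commutes with $\beta$ if and only if it commutes with both actions. Finally, the isomorphism of a composite sends $1\otimes bc\otimes b'$ to $b\otimes cb'\otimes1$, which is the stated descent datum, and it induces the actions on the outer factors.
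\end{proof}

\subsection{Twisted-Equivariant Structures}
\label{sec:equiv}

An \emph{orientifold group} $(\Gamma,\epsilon)$ for $M$ is a finite group $\Gamma$ with a smooth left action on $M$ and a homomorphism $\epsilon:\Gamma\to\{\pm1\}$. For $\gamma\in\Gamma$, the gerbe $\gamma\G$ has the submersion $\gamma\circ\pi:Y\to M$, the 2-form $\epsilon(\gamma)C$ and the line bundle $L^{\epsilon(\gamma)}$. Likewise, $\gamma$ acts on morphisms by raising their line bundles to the power $\epsilon(\gamma)$.

\begin{definition}[\cite{GSW}]\label{def:equiv}
A $(\Gamma,\epsilon)$-equivariant bundle gerbe is a bundle gerbe $\G$ with 1-isomorphisms $\A_\gamma:\G\to\gamma\G$ and 2-isomorphisms $\varphi_{\gamma,\delta}:\gamma\A_\delta\circ\A_\gamma\Rightarrow\A_{\gamma\delta}$ satisfying
\begin{equation}\label{eq:phi}
\varphi_{\gamma\delta,\kappa}\bullet(\id\circ\varphi_{\gamma,\delta})
=\varphi_{\gamma,\delta\kappa}\bullet(\gamma\varphi_{\delta,\kappa}\circ\id).
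\end{equation}
Two of them are equivalent if there are a 1-isomorphism $\B:\G\to\tilde\G$ and 2-isomorphisms $\eta_\gamma:\gamma\B\circ\A_\gamma\Rightarrow\tilde\A_\gamma\circ\B$ satisfying
\begin{equation}\label{eq:eta}
\eta_{\gamma\delta}\bullet(\id\circ\varphi_{\gamma,\delta})
=(\tilde\varphi_{\gamma,\delta}\circ\id)\bullet(\id\circ\eta_\gamma)\bullet(\gamma\eta_\delta\circ\id).
\end{equation}
\end{definition}

If the $\A_\gamma$ or $\B$ are replaced by 2-isomorphic 1-isomorphisms, then $\varphi$ and $\eta$ are transported along, together with their axioms. Hence we get the same set of equivalence classes if we take all of them to be descended, and we may use Lemma \ref{lem:bim}.

For surjective submersions $\pi:Y\to M$ and $\tilde\pi:\tilde Y\to M$, consider the manifold
\[
[Y,\tilde Y]_\Gamma:=\{(y,\gamma,\tilde y)\in Y\times\Gamma\times\tilde Y\ :\ \pi(y)=\gamma\,\tilde\pi(\tilde y)\}.
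\]
It has projections $\pr_1$ to $Y$ and $\pr_2$ to $\tilde Y$, and $\epsilon$ is a locally constant function on it. For a line bundle $A$ over it, $A_\gamma$ denotes the restriction to the part labelled by $\gamma$.

The line bundles of the $\A_\gamma$ now form one line bundle $A$ over $[Y,Y]_\Gamma$, and the $\varphi_{\gamma,\delta}$ form a product
\begin{equation}\label{eq:prod}
A_\gamma(y_1,y_2)\otimes A_\delta(y_2,y_3)^{\epsilon(\gamma)}\to A_{\gamma\delta}(y_1,y_3).
\end{equation}
In addition, $L$ acts on both sides of $A$. Apart from the curvature conditions, the axioms say precisely that \emph{all triple products of elements of $L$ and $A$ are associative}. Indeed, the pattern $LLL$ is the gerbe axiom. The patterns $LLA$, $LAL$, $ALL$ make $A_\gamma$ a bimodule. The patterns $ALA$, $LAA$, $AAL$ make $\varphi_{\gamma,\delta}$ a bimodule map on the tensor product over $L$. The pattern $AAA$ is \eqref{eq:phi}.

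In the same way, an equivalence is a bimodule $B$ with bimodule isomorphisms
\begin{equation}\label{eq:etabim}
\eta:A_\gamma\otimes_LB^{\epsilon(\gamma)}\to B\otimes_{\tilde L}\tilde A_\gamma ,\qquad\gamma\in\Gamma.
\end{equation}
Evaluated on $a\otimes a'\otimes b''$, axiom \eqref{eq:eta} says that $\eta$ is multiplicative in the sense of \eqref{eq:mult}.

\subsection{Twisted Extensions}
\label{sec:links}

We now discard $L$.

\begin{definition}\label{def:ext}
A twisted extension $(Y,C,A)$ for $(M,\Gamma,\epsilon)$ consists of a surjective submersion $Y\to M$, a 2-form $C$ on $Y$, and a line bundle $A$ over $[Y,Y]_\Gamma$ of curvature $\epsilon\,\pr_2^*C-\pr_1^*C$ with an associative product \eqref{eq:prod}.

A link from $(Y,C,A)$ to $(\tilde Y,\tilde C,\tilde A)$ is a line bundle $W$ over $[Y,\tilde Y]_\Gamma$ of curvature $\epsilon\,\pr_2^*\tilde C-\pr_1^*C$ with commuting associative actions
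\[
A_\gamma\otimes W_\delta^{\epsilon(\gamma)}\to W_{\gamma\delta}
\qquad\text{and}\qquad
W_\gamma\otimes\tilde A_\delta^{\epsilon(\gamma)}\to W_{\gamma\delta},
\]
the base points being composed as in \eqref{eq:prod}.
\end{definition}

\begin{proposition}\label{prop:main}
Every twisted extension underlies a $(\Gamma,\epsilon)$-equivariant bundle gerbe. Two such gerbes are equivalent if and only if there is a link between their twisted extensions.
\end{proposition}

\begin{proof}
For the first claim, put $L:=A_1$ and let all products be restrictions of that of $A$.

In fact, every equivariant gerbe is of this form. Let $e$ be the unit of $A_1$, and define an isomorphism $u:L\to A_1$ by $u(l):=le$. Since $e$ acts as the identity on $A$, associativity gives
\[
u(l)\,a=la,\qquad a\,u(l)=al,\qquad u(l)\,u(l')=u(ll').
\]
So $u$ respects all products, and we identify $L=A_1$ and $\tilde L=\tilde A_1$.

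Given a link $W$, put $B:=W_1$. By associativity, the two actions are bimodule isomorphisms
\[
A_\gamma\otimes_LB^{\epsilon(\gamma)}\longrightarrow W_\gamma\longleftarrow B\otimes_{\tilde L}\tilde A_\gamma .
\]
Let $\eta$ be the first followed by the inverse of the second. Then $\eta(a\otimes b')=b\otimes c$ if and only if $ab'=bc$, so $\eta$ is multiplicative by the computation \eqref{eq:oneline}.

Conversely, given an equivalence $(B,\eta)$, put $W_\gamma:=B\otimes_{\tilde L}\tilde A_\gamma$. This is the line bundle of a 1-isomorphism $\G\to\gamma\tilde\G$, so it has the required curvature. Define the actions by
\[
(b\otimes c)\,c':=b\otimes cc',\qquad a\,(b\otimes c):=\eta(a\otimes b)\,c .
\]
Both formulae are composites of isomorphisms of line bundles. They descend to the tensor product over $\tilde L$, because $\tilde A$ is associative and $\eta$ commutes with the right action of $\tilde L$. Associativity of $\tilde A$ also shows that the right action is associative and commutes with the left one. For the left action, take $a,a'\in A$ and $w=b''\otimes c''$, and write $\eta(a'\otimes b'')=b'\otimes c'$ and $\eta(a\otimes b')=b\otimes c$. Since $\eta$ is multiplicative,
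\[
a(a'w)=a(b'\otimes c'c'')=b\otimes cc'c''=\eta(aa'\otimes b'')\,c''=(aa')w .\qedhere
\]
\end{proof}

\section{Descent Theory}
\label{sec:descent}

Assume now that $\Gamma_0:=\ker\epsilon$ acts freely on $M$, so that $p:M\to M':=M/\Gamma_0$ is a covering of manifolds. The group $\Gamma':=\Gamma/\Gamma_0$ acts on $M'$, possibly with fixed points, and $\epsilon$ induces a homomorphism $\epsilon':\Gamma'\to\{\pm1\}$.

\begin{theorem}[{\cite[Theorem 3.1]{GSW}}]\label{th:descent}
Keeping the data $(Y,C,A)$ and replacing the submersion $\pi$ by $p\circ\pi$ defines a canonical bijection
\[
\left\{\begin{array}{c}\text{equivalence classes of}\\ (\Gamma,\epsilon)\text{-equivariant}\\ \text{bundle gerbes over }M\end{array}\right\}
\ \longrightarrow\
\left\{\begin{array}{c}\text{equivalence classes of}\\ (\Gamma',\epsilon')\text{-equivariant}\\ \text{bundle gerbes over }M'\end{array}\right\}.
\]
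Its inverse is pullback along $p$.
\end{theorem}

For trivial $\epsilon$, the right-hand side consists of the isomorphism classes of bundle gerbes over $M'$. Otherwise $(\Gamma',\epsilon')=(\Z_2,\id)$, and the objects on the right are called \emph{Jandl gerbes}.

\begin{proof}
By Proposition \ref{prop:main}, both sides are sets of twisted extensions modulo links.

Let $\pi:Y\to M$ and $\tilde\pi:\tilde Y\to M$ be surjective submersions, and regard them over $M'$ by composing with $p$. For a coset $\gamma'\in\Gamma'$, we have $p\pi(y)=\gamma'p\tilde\pi(\tilde y)$ if and only if $\pi(y)=\gamma\tilde\pi(\tilde y)$ for some $\gamma\in\gamma'$. This $\gamma$ is unique because $\Gamma_0$ acts freely. It is locally constant because the finitely many conditions $\pi(y)=\gamma\tilde\pi(\tilde y)$ are closed and mutually exclusive. Hence
\begin{equation}\label{eq:same}
[Y,\tilde Y]_\Gamma\to[Y,\tilde Y]_{\Gamma'},\qquad(y,\gamma,\tilde y)\mapsto(y,\gamma\Gamma_0,\tilde y)
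\end{equation}
is a diffeomorphism. It preserves the two projections, the sign $\epsilon$ and the composition of base points, and Definition \ref{def:ext} refers to nothing else. So a twisted extension on $Y$ for $(M,\Gamma,\epsilon)$ is the same thing as one for $(M',\Gamma',\epsilon')$, and the links between two such extensions are the same in both readings. The map of the theorem is therefore well defined and injective.

For surjectivity, let $(Y',C',A')$ be any twisted extension for $(M',\Gamma',\epsilon')$. Put $Y:=M\times_{M'}Y'$, with its surjective submersion to $M$ and its projection $f$ to $Y'$. Then $(Y,f^*C',(f\times f)^*A')$ is a twisted extension over $M'$. By \eqref{eq:same}, it is the image of a twisted extension over $M$, namely the pullback of $(Y',C',A')$ along $p$. The line bundle $(f\times\id)^*A'$ over $[Y,Y']_{\Gamma'}$, with both actions given by the product of $A'$, links it to $(Y',C',A')$.
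\end{proof}

\begin{remark}
The quotient gerbe has the line bundle $\bigsqcup_{\gamma\in\Gamma_0}A_\gamma$, its Jandl structure has the line bundle $\bigsqcup_{\gamma\notin\Gamma_0}A_\gamma$, and all products are given by the $\varphi_{\gamma,\delta}$. The bijection is thus the one of \cite{GSW}. The normalization of the equivariant structures, assumed in the proof given there, has not been needed.
\end{remark}

\section{Holonomy for Unoriented Surfaces}
\label{sec:hol}

We first write out the definition of holonomy from \cite[Section 6]{GSW} in the notation of Section \ref{sec:ext}. We then evaluate it with the help of a generic section of a line bundle.

\subsection{Geometrical Definition}

If $\nabla s=-\im\theta s$ for a unit section $s$ of a line bundle, we call $\theta$ its connection form. The curvature is then $\mathrm d\theta$ and the holonomy is $\exp(\im\oint\theta)$.

Consider a Jandl gerbe over $M$, so that $\Gamma=\{1,k\}$ and $\epsilon(k)=-1$. A \emph{brane} is a $k$-invariant submanifold $Q\subset M$ with a Jandl module. The latter is a vector bundle $V$ over $Y|_Q$ with products
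\[
L(y_1,y_2)\otimes V(y_2)\to V(y_1),\qquad A_k(y_1,y_2)\otimes V(y_2)^*\to V(y_1)
\]
that associate with those of the gerbe. It also obeys a curvature condition, which we shall not use.

Let $\Sigma$ be a compact surface, and let $\tau:\hat\Sigma\to\Sigma$ be its oriented double, with orientation-reversing involution $\sigma$. Let $\hat\phi:\hat\Sigma\to M$ be smooth with $\hat\phi\circ\sigma=k\circ\hat\phi$ and $\hat\phi(\partial\hat\Sigma)\subset Q$. Different boundary circles of $\Sigma$ may carry different branes. We pull all data back along $\hat\phi$, keeping their names, and make three choices.

The first is a trivialization. It consists of a 2-form $\rho$ on $\hat\Sigma$ and a line bundle $T$ over $Y$ of curvature $\pi^*\rho-C$ with a left action of $L$. It yields a line bundle $\hat R$ over $\hat\Sigma$ and a vector bundle $E$ over $\partial\hat\Sigma$, with fibres
\begin{equation}\label{eq:RE}
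\hat R(x)=T(y_1)^*\otimes A_k(y_1,y_2)\otimes T(y_2)^*,\qquad E(x)=T(y_1)^*\otimes V(y_1).
\end{equation}
Here $y_1$ lies over $x$ and $y_2$ over $\sigma x$, and different choices of these points are identified by the actions of $L$. Adding up curvatures, we find that $\hat R$ has curvature $-(\rho+\sigma^*\rho)$. For $a\in A_k(y_1,y_2)$, define $a^{-1}\in A_k(y_2,y_1)$ by $aa^{-1}=1$. This is a linear operation because $\epsilon(k)=-1$. The involution
\begin{equation}\label{eq:flip}
t_1\otimes a\otimes t_2\mapsto t_2\otimes a^{-1}\otimes t_1
\end{equation}
lifts $\sigma$ to $\hat R$, so that $\hat R=\tau^*R$ for a line bundle $R$ over $\Sigma$. Contracting the factors $T(y_2)^*$ and $T(y_2)$ and letting $A_k$ act on $V^*$ gives an isomorphism
\begin{equation}\label{eq:theta}
\hat R\otimes\sigma^*E^*\cong E .
\end{equation}

The second choice is a fundamental domain $F\subset\hat\Sigma$. This is a compact subsurface with piecewise smooth boundary such that $F\cup\sigma F=\hat\Sigma$ and $F\cap\sigma F\subset\partial F$. The third is a lift $\hat\ell$ of $\partial\Sigma$. It consists of one of the two circles over each boundary circle, oriented as in $\partial\hat\Sigma$.

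Let $\bar F$ be the closure of $\tau(\partial F\setminus\hat\ell)$, oriented by $\partial F$. Its full preimage is the 1-cycle
\begin{equation}\label{eq:cycle}
\tau^{-1}(\bar F)=\partial F-\hat\ell .
\end{equation}
Indeed, the interior arcs of $\partial F$ come in pairs $e+\sigma e$, since $\sigma$ exchanges $F$ with $\sigma F$ and reverses the orientation. Over $\partial\Sigma$, each arc has one lift $e$ in $\partial F$. Either $e$ lies in $\hat\ell$ and cancels, or $-\sigma e$ lies in $\hat\ell$ and the contribution is again $e+\sigma e$.

The holonomy is defined as
\begin{equation}\label{eq:hol}
\Hol(\hat\phi):=\exp\Big(\im\int_F\rho\Big)\cdot\Hol_R(\bar F)\cdot\prod_{c\subset\hat\ell}\tr\Hol_E(c),
\end{equation}
where $c$ runs over the circles of $\hat\ell$.

\begin{theorem}[{\cite[Theorem 6.4]{GSW}}]\label{th:hol}
The number \eqref{eq:hol} is the same for all fundamental domains, all lifts of the boundary and all trivializations.
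\end{theorem}

\subsection{A Formula without Fundamental Domain}

Since $R$ has real rank two, a generic section of $R$ has finitely many zeros, all transverse, and none on any prescribed finite union of smooth arcs.

\begin{proposition}\label{prop:formula}
Let $s$ be a section of $R$ with $n$ zeros, all transverse and none on $\partial\Sigma\cup\bar F$. Let $\theta$ be the connection form of $s/|s|$, pulled back along $\tau$. Then
\begin{equation}\label{eq:formula}
\Hol(\hat\phi)=(-1)^n\exp\Big(\frac\im2\int_{\hat\Sigma}\rho\Big)\prod_{c\subset\hat\ell}h(c),
\qquad h(c):=\exp\Big(-\frac\im2\int_c\theta\Big)\tr\Hol_E(c).
\end{equation}
\end{proposition}

\begin{proof}
Each zero of $s$ has exactly one preimage in $F$. It is an interior point, and a zero of $\tau^*s$ of index $\pm1$. Away from these points, $\mathrm d\theta=-(\rho+\sigma^*\rho)$. Stokes' theorem on the complement of shrinking discs around them gives
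\[
\int_{\partial F}\theta=-\int_F(\rho+\sigma^*\rho)+2\pi m,\qquad m\equiv n\pmod 2 .
\]
By \eqref{eq:cycle}, we have $\Hol_R(\bar F)=\exp\big(\frac\im2\int_{\partial F-\hat\ell}\theta\big)$. So the product of the first two factors in \eqref{eq:hol} is
\[
(-1)^n\exp\Big(\frac\im2\int_F(\rho-\sigma^*\rho)-\frac\im2\int_{\hat\ell}\theta\Big).
\]
As $\sigma$ reverses the orientation, $\int_F(\rho-\sigma^*\rho)=\int_{\hat\Sigma}\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hol}]
Given two choices of $(F,\hat\ell)$, take a section $s$ that is generic for both. The domain $F$ does not occur in \eqref{eq:formula}. A change of lift replaces some circles $c$ by $c'=-\sigma c$. The holonomy of a dual bundle is the inverse transpose, so \eqref{eq:theta} gives
\[
\tr\Hol_E(c)=\exp\Big(\im\int_c\theta\Big)\tr\Hol_{E^*}(\sigma c)=\exp\Big(\im\int_c\theta\Big)\tr\Hol_E(c').
\]
Since $\sigma^*\theta=\theta$, we have $\int_{c'}\theta=-\int_c\theta$, and hence $h(c)=h(c')$.

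For the trivialization, we argue as in \cite{GSW}. If $(\rho',T')$ is a second one, then $T^*\otimes T'$ descends to a line bundle $N$ over $\hat\Sigma$ of curvature $\rho'-\rho$. By \eqref{eq:RE} and \eqref{eq:flip}, $E$ gets tensored with $N^*$, and $R$ with the bundle whose fibre at $\tau(x)$ is $N(x)^*\otimes N(\sigma x)^*$. The holonomy of the latter along a loop is that of $N^*$ along the full preimage. So the three factors in \eqref{eq:hol} are multiplied by
\[
\Hol_N(\partial F),\qquad\Hol_N(\tau^{-1}\bar F)^{-1}\qquad\text{and}\qquad\Hol_N(\hat\ell)^{-1}.
\]
Their product is $1$ by \eqref{eq:cycle}.
\end{proof}

\begin{remark}
For closed $\Sigma$, the holonomy is that of \cite{SSW}, and $n$ modulo $2$ is the Stiefel-Whitney number $w_2(R)[\Sigma]$. An approach to the closed case through integration of densities is given in the appendix of \cite{NS}. Counting zeros modulo $2$ in one half of a surface is a device familiar from the Kane-Mele invariant \cite{KM}, which Gaw\k{e}dzki \cite{G} related to square roots of gerbe holonomy for orientation-preserving involutions.
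\end{remark}

\section{Conclusions}

A twisted-equivariant bundle gerbe is determined by a 2-form on $Y$ and a line bundle with an associative product over $[Y,Y]_\Gamma$, and equivalence of such gerbes is the existence of a link. In these terms the descent theorem of \cite{GSW} reduces to the diffeomorphism \eqref{eq:same} and one pullback. The argument makes no distinction between the two values of $\epsilon$, and it applies without change to the quotient by any normal subgroup of $\Gamma$ that lies in $\ker\epsilon$ and acts freely.

For the holonomy, formula \eqref{eq:formula} replaces the computation with local data. It also shows which square root of the holonomy of the oriented double the Jandl structure selects. Multiplying the expressions for two complementary lifts cancels the sign and the integrals of $\theta$, and leaves the oriented holonomy of $\hat\Sigma$.

\end{document}
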